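\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Eventual positivity of the Koornwinder moments\\ of the five-parameter PASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1|}}
\newcommand{\braket}[2]{\ensuremath{\langle #1|#2 \rangle}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
The Koornwinder moments are quotients of determinants whose entries are partition functions of the partially asymmetric exclusion process (PASEP) with open boundaries. They depend on a partition $\lambda$ and on a number of variables $m$. Rains conjectured that their numerators have nonnegative coefficients as polynomials in the five rates and the fugacity. With all parameters generic, this was known when $\lambda$ is a single row or a single column.

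We prove the conjecture for every partition $\lambda$, in all six parameters, for all but finitely many values of $m$. The coefficients of extreme degree in $q$ are read from an explicit infinite product, obtained by degenerating the Askey-Wilson $q$-difference equation. The other coefficients are asymptotic to those of a power of the one-box moment, up to the factor $f^\lambda/|\lambda|!$, where $f^\lambda$ counts standard Young tableaux.
\end{abstract}

\section{Introduction}

\subsection{The PASEP partition function}

In the PASEP, each of $N$ sites in a row holds at most one particle. A particle jumps to an empty neighbouring site at rate $1$ to the right and at rate $q$ to the left. Particles enter and leave the first site at rates $\alpha$ and $\gamma$. They leave and enter the last site at rates $\beta$ and $\delta$. The stationary distribution is given by the Matrix Ansatz \cite{DEHP}:
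\[
DE-qED=D+E,\qquad \bra W(\alpha E-\gamma D)=\bra W,\qquad (\beta D-\delta E)\ket V=\ket V .
\]
With $\braket WV=1$ and a fugacity $y$, the partition function is
\begin{equation}
Z_N=\bra W(yD+E)^N\ket V .
\end{equation}

When $\gamma=\delta=0$, it is a moment of Al-Salam-Chihara polynomials, and a generating function of permutations \cite{JV}. The five-parameter case, raised at the end of \cite{JV}, involves the Askey-Wilson polynomials \cite{USW,CSSW}. Corteel and Williams \cite{CW11} proved that $Z_N\prod_{i<N}(\alpha\beta-q^i\gamma\delta)$ counts staircase tableaux, so that it has nonnegative coefficients.

\subsection{Koornwinder moments and Rains' conjecture}

Let $\lambda$ be a partition with at most $m$ parts. Throughout, $n=|\lambda|$ and $\lambda'$ is the conjugate partition. The \emph{Koornwinder moment} is \cite{CW18}:
\begin{equation}\label{defK}
K_{\lambda,m}=\frac{\det(Z_{\lambda_i+2m-i-j})_{1\le i,j\le m}}{\det(Z_{2m-i-j})_{1\le i,j\le m}} .
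\end{equation}
It is the mean of the Schur polynomial $s_\lambda(x_1,\dots,x_m)$ for a rescaled Koornwinder density at $q=t$. We consider its numerator
\begin{equation}\label{defP}
P_{\lambda,m}=K_{\lambda,m}\prod_{(i,j)\in\lambda}\big(\alpha\beta-q^{2m-2+j-i}\gamma\delta\big),
\end{equation}
which is a polynomial with integer coefficients (Lemma~\ref{poly}). Rains conjectured that the numerator of $K_{\lambda,m}$ has nonnegative coefficients \cite[Conjecture~4.4]{CW18}. The precise form of the conjecture, with the minimal denominator, is due to Cho, Kim, Kim, Lee, Liu and Song \cite{C6}.

When $\lambda$ is a single row, $K_{\lambda,m}$ is the partition function of the two-species PASEP \cite{CW18}. Positivity then follows from the rhombic staircase tableaux of Corteel, Mandelshtam and Williams \cite{CMW}. When $\lambda$ is a single column, $K_{\lambda,m}$ is up to sign a coefficient of a rescaled Askey-Wilson polynomial. Positive formulas were found by Kim \cite{Kim} for $\gamma=\delta=0$, and by Cho, Kim and Kim \cite{C3} in general. Kim also treats some $2\times2$ minors and some further specializations, with $\gamma=\delta=0$. For arbitrary shapes, the conjecture is proved in \cite{CW18,C6} at $(y,q)=(1,1)$ and $(y,q)=(1,0)$.

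\subsection{Positivity for a large number of variables}

Our main result concerns arbitrary shapes, with no parameter specialized.

\begin{thm}\label{main}
For every partition $\lambda$ there is an integer $m_0(\lambda)$ such that, for all $m\ge m_0(\lambda)$,
\[
P_{\lambda,m}\in\mathbb N[y,\alpha,\beta,\gamma,\delta,q].
\]
For these $m$, the polynomial $P_{\lambda,m}$ is the minimal numerator of $K_{\lambda,m}$.
\end{thm}

So each shape has at most finitely many exceptions to Rains' conjecture. We do not prove the conjecture for $m<m_0(\lambda)$.

The theorem comes from a description of the coefficients, which starts with the case of one box. Let $[m]=1+q+\dots+q^{m-1}$. We will see that $P_{(1),m}=\sum_\tau \tau\,\Pi_\tau$, where $\tau$ runs over the ten \emph{elementary monomials} of the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
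\tau & \Pi_\tau & I_\tau\\ \hline
\beta,\ y\alpha & [m] & [0,1]\\
\alpha\beta,\ y\alpha\beta & \sum_{j=0}^{m-2}(m-1-j)q^j & [0,1]\\
\beta\gamma,\ y\alpha\delta & [m][m-1] & [0,2]\\
\gamma,\ y\delta & q^{m-1}[m] & [1,2]\\
\gamma\delta,\ y\gamma\delta & q^{m-1}\sum_{j=0}^{m-2}(j+1)q^j & [1,2]
\end{array}
\end{equation}
The interval $I_\tau$ is the limit of the range of exponents of $q$ in $\Pi_\tau$, divided by $m$.

Let $w$ be a monomial in $y,\alpha,\beta,\gamma,\delta$, and let $\deg w$ be its total degree in $\alpha,\beta,\gamma,\delta$. A \emph{decomposition} of $w$ is a factorization $w=\tau_1\cdots\tau_n$ into $n$ elementary monomials. Its \emph{interval} is $I_{\tau_1}+\dots+I_{\tau_n}$. Let $L(w)$ and $U(w)$ be the smallest and the largest point in the union of these intervals. Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$.

\begin{thm}\label{coef}
Suppose that $n\ge2$.
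\begin{enumerate}
\item If $wq^s$ occurs in $P_{\lambda,m}$, then $w$ has a decomposition.
\item There is $\eta>0$ such that for large $m$, we have $[wq^s]P_{\lambda,m}\ge0$ whenever $s\le(L(w)+\eta)m$ or $s\ge(U(w)-\eta)m$.
\item For any $\eta>0$, uniformly for $(L(w)+\eta)m\le s\le(U(w)-\eta)m$, we have
\[
[wq^s]P_{\lambda,m}=\Big(\frac{f^\lambda}{n!}+O\big(\tfrac1m\big)\Big)\,[wq^s]\big(P_{(1),m}\big)^n,
\]
and this coefficient is positive for large $m$.
\end{enumerate}
\end{thm}

Only finitely many monomials have a decomposition, so Theorem~\ref{coef} gives the positivity in Theorem~\ref{main} for $n\geq2$. The case $n=1$ is \eqref{table}. Looking separately at the interior and at the faces of a Newton polytope is a familiar method for large powers of a polynomial, see Handelman \cite{Ha}. Here the work consists in identifying what happens on the faces.

Section~\ref{known} collects the facts that we need about $K_{\lambda,m}$. In Section~\ref{dep} we write $P_{\lambda,m}$ as a fixed polynomial in $m$ and $Q=q^m$. In Section~\ref{low} we compute its terms of lowest order in $Q$ and prove the first part of Theorem~\ref{coef}. The second and third parts are proved in Sections~\ref{edge} and~\ref{bulk}.

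\section{Some known properties of the moments $K_{\lambda,m}$}\label{known}

\subsection{Askey-Wilson polynomials}

Define $a,b,c,d$ by
\begin{equation}\label{abcd}
a+c=\frac{1-q-\alpha+\gamma}{\alpha},\quad ac=-\frac\gamma\alpha,\qquad
b+d=\frac{1-q-\beta+\delta}{\beta},\quad bd=-\frac\delta\beta,
\end{equation}
and let $\theta=abcd=\gamma\delta/(\alpha\beta)$. Let $\mathcal L$ be the Askey-Wilson functional with $\mathcal L(1)=1$ and parameters
\[
(a_1,a_2,a_3,a_4)=\big(a/\sqrt y,\ b\sqrt y,\ c/\sqrt y,\ d\sqrt y\big).
\]
By \cite{USW,CSSW}, we have
\begin{equation}\label{defx}
Z_N=\mathcal L(x^N),\qquad\text{where}\quad x=\frac{1+y+\sqrt y\,(z+z^{-1})}{1-q}.
\end{equation}
Let $p_m(x)$ be the monic orthogonal polynomials of $\mathcal L$. We write $(u;q)_k=\prod_{i<k}(1-uq^i)$ and use the following classical facts \cite{AW,KS}.
\begin{itemize}
\item We have $\mathcal L\big((a_3z,a_3/z;q)_k\big)=(a_1a_3,a_2a_3,a_3a_4;q)_k/(\theta;q)_k$. Multiplying the weight by $(a_1z,a_1/z;q)_j$ replaces $a_1$ with $a_1q^j$, up to normalization. The four parameters play symmetric roles.
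\item Let $\phi(z)=\prod_i(1-a_iz)/\big((1-z^2)(1-qz^2)\big)$. As a function $f$ of $z$, the polynomial $p_m$ satisfies
\begin{equation}\label{AWeq}
\phi(z)\big(f(qz)-f(z)\big)+\phi(\tfrac1z)\big(f(\tfrac zq)-f(z)\big)=(q^{-m}-1)(1-\theta q^{m-1})f(z).
\end{equation}
\item The monic Askey-Wilson polynomials in $z+z^{-1}$ are unchanged when $q$ and all the $a_i$ are inverted.
\end{itemize}

The mean of $\prod_{i\le m,\,j\le J}(\xi_j-x_i)$ is $\det\big(p_{m+i-1}(\xi_j)\big)/\det(\xi_j^{i-1})$, by the formulas of Heine and Christoffel \cite[Chapter~II]{Sz}. We expand with the dual Cauchy identity \cite{Mac}. If $p_m(x)=\sum_k(-1)^kc_k(m)x^{m-k}$, we get for any $J\ge\lambda_1$:
\begin{equation}\label{JT}
K_{\lambda,m}=\det\big(c_{\lambda'_j-j+i}(m+i-1)\big)_{1\le i,j\le J}.
\end{equation}

\subsection{Denominators and symmetry}

The denominator of $K_{\lambda,m}$ is determined in \cite{C6}. We include a short proof of what we use.

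\begin{lem}\label{poly}
We have $P_{\lambda,m}\in\mathbb Z[y,\alpha,\beta,\gamma,\delta,q]$.
\end{lem}

\begin{proof}
By \cite{CW18}, $K_{\lambda,m}$ is a determinant of one-row moments. By \cite{CMW}, each of these is a polynomial with integer coefficients divided by a product of factors $\alpha\beta-q^k\gamma\delta$. It remains to bound the multiplicities of these factors.

The polynomials $(a_1z,a_1/z;q)_j(a_2z,a_2/z;q)_{m-1-j}$, for $0\le j<m$, form a basis of the polynomials in $x$ of degree less than $m$. Let $\mathcal L_j$ be the functional with parameters $(a_1q^j,a_2q^{m-1-j},a_3,a_4)$. Column operations in \eqref{defK} give
\[
K_{\lambda,m}=\det\big(\mathcal L_j(x^{\lambda_i+m-i})\big)\big/\det\big(\mathcal L_j(x^{m-i})\big).
\]
Expand the powers of $x$ in the basis $(a_3z,a_3/z;q)_k$. Then $(\theta q^{m-1};q)_N\,\mathcal L_j(x^N)$ is a polynomial in $a_4$. Moreover the second determinant is $\prod_{k<m}(a_3a_4;q)_k/(\theta q^{m-1};q)_k$ times a factor independent of $a_4$. So $K_{\lambda,m}\prod_i(\theta q^{2m-1-i};q)_{\lambda_i}$ has no pole along any of the hypersurfaces $\theta q^k=1$.
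\end{proof}

\begin{lem}\label{sym}
Let $\chi=\sum_{(i,j)\in\lambda}(j-i)$. We have
\[
P_{\lambda,m}(y,\alpha,\beta,\gamma,\delta,q)=y^nq^{(2m-1)n+\chi}\,
P_{\lambda,m}\big(\tfrac1y,\tfrac\gamma q,\tfrac\delta q,\tfrac\alpha q,\tfrac\beta q,\tfrac1q\big).
\]
\end{lem}

\begin{proof}
The substitution inverts $q$ and the $a_i$, and multiplies $x$ by $-q/y$. So it multiplies $K_{\lambda,m}$ by $(-q/y)^n$. It also multiplies $\alpha\beta-q^k\gamma\delta$ by $-q^{-k-2}$.
\end{proof}

\section{The dependence on the number of variables}\label{dep}

\subsection{Expansion of $p_m$ at infinity}

Let $z=-1/(v\sqrt y)$. Then $x=-1/((1-q)t)$, where
\begin{equation}\label{tv}
t=\frac{v}{(1-v)(1-yv)} .
\end{equation}
We regard $v$ as a power series in $t$. The functions $\phi(1/z)$ and $\phi(z)$ become respectively
\begin{align*}
A(v)&=\sum_{j\ge0}A_jv^j=\frac{(1+av)(1+cv)(1+ybv)(1+ydv)}{(1-yv^2)(1-qyv^2)},\\
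B(v)&=\sum_{j\ge0}B_jv^j=\frac{(a+yv)(c+yv)(b+v)(d+v)}{(1-yv^2)(q-yv^2)} .
\end{align*}
Let $Q$ be an indeterminate. Define $\Psi(v;Q)=\sum_k\psi_kv^k$ by $\psi_0=1$ and
\begin{equation}\label{Psi}
A(v)\Psi(qv)+Q^2B(v)\Psi(\tfrac vq)=\Big(1+\tfrac{\theta Q^2}q+Q\big(A(v)+B(v)-1-\tfrac\theta q\big)\Big)\Psi(v).
\end{equation}
Equivalently, for $k\ge1$:
\begin{equation}\label{rec}
(1-q^k)(1-\theta Q^2q^{-k-1})\,\psi_k=\sum_{j=1}^k\Big((q^{k-j}-Q)A_j+(Q^2q^{j-k}-Q)B_j\Big)\psi_{k-j}.
\end{equation}
When $Q=q^m$, Equation \eqref{Psi} is \eqref{AWeq} for $f=z^m\Psi$. Therefore $p_m(x)/x^m=G(t;m,q^m)$, where
\begin{equation}
G(t;m,Q)=(t/v)^m\,\Psi(v;Q)=\sum_{k\ge0}g_k(m,Q)\,t^k .
\end{equation}
Each $g_k$ is a polynomial in $m$, and $g_k(m,q^m)=(1-q)^kc_k(m)$. In particular $g_1=(1+y)m+\psi_1$, and \eqref{rec} gives
\[
g_1(m,q^m)=(1+y)m+[m]\,\frac{a+c+y(b+d)-q^{m-1}\big(ac(b+d)+ybd(a+c)\big)}{1-\theta q^{2m-2}} .
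\]
Substituting \eqref{abcd} yields the table \eqref{table}.

\subsection{A polynomial in $m$ and $Q$}

From now on $J\ge n$ is fixed, and $m$ and $Q$ are independent variables unless stated otherwise. Define
\begin{align}
\hat K_\lambda&=\det\Big(g_{\lambda'_j-j+i}(m+i-1,\,q^{i-1}Q)\Big)_{1\le i,j\le J},\label{Khat}\\
P_\lambda&=\Big(\frac{\alpha\beta}{1-q}\Big)^n\,\hat K_\lambda\prod_{(i,j)\in\lambda}\big(1-\theta Q^2q^{j-i-2}\big).\label{Phat}
\end{align}
By \eqref{JT}, setting $Q=q^m$ in $P_\lambda$ gives $P_{\lambda,m}$. If $s_{\lambda'}$ denotes a Schur polynomial in $t_1,\dots,t_J$, the Cauchy-Binet formula gives
\begin{equation}\label{gf}
\hat K_\lambda=[s_{\lambda'}]\ \frac{\det\big(t_j^{-i}\,G(t_j;m+i,q^iQ)\big)}{\det(t_j^{-i})}\qquad(0\le i<J,\ 1\le j\le J).
\end{equation}

\begin{lem}\label{formal}
We have $P_\lambda\in\QQ(q)[m,Q,y,\alpha^{\pm1},\beta^{\pm1},\gamma,\delta]$. The poles of its coefficients are at $q=0$ and at roots of unity.
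\end{lem}

\begin{proof}
By \eqref{rec}, the only possible denominators are products of $q$, $\alpha$, $\beta$, $1-q^k$ and $\alpha\beta-q^kQ^2\gamma\delta$. A nonzero element of $\QQ(q)[m,Q^{\pm1}]$ remains nonzero at $Q=q^m$ for large $m$, as one sees from its order at $q=0$. So if a denominator $\alpha\beta-q^kQ^2\gamma\delta$ did not cancel in $P_\lambda$, it would not cancel in $P_{\lambda,m}$ for large $m$. This would contradict Lemma~\ref{poly}.
\end{proof}

\section{The terms of lowest order in $Q$}\label{low}

The goal of this section is to compare $P_\lambda$ with a coefficient of an infinite product. Let
\[
Y=\frac{Q\gamma(1-q+\delta)}{q\alpha\beta},\qquad Y'=\frac{Qy\delta(1-q+\gamma)}{q\alpha\beta},
\]
and let $v_j$ be related to $t_j$ by \eqref{tv}. Define
\begin{equation}\label{Omega}
\Omega=\prod_{j=1}^J\bigg(\Big(\frac{t_j}{v_j}\Big)^m\prod_{h\ge0}\frac{A(q^hv_j)}{(1-Yq^hv_j)(1-Y'q^hv_j)}\bigg)\prod_{j<k}\frac1{1-yv_jv_k}
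\end{equation}
and
\[
\tilde P_\lambda=\Big(\frac{\alpha\beta}{1-q}\Big)^n[s_{\lambda'}]\,\Omega .
\]
Infinite products are expanded as power series in the $t_j$, with coefficients rational in $q$. At $Q=0$, the product over $h$ is the one in the asymptotics of Askey-Wilson polynomials, due to Ismail and Wilson \cite{IW}.

\begin{prop}\label{lowest}
If $wQ^r$ occurs in $P_\lambda$, then $w$ has a decomposition and $r\ge L(w)$. The coefficient of $wQ^{L(w)}$ is the same in $P_\lambda$ and in $\tilde P_\lambda$.
\end{prop}

This contains the first part of Theorem~\ref{coef}. It is a consequence of Lemmas~\ref{bound}, \ref{approx} and \ref{integral} below.

\subsection{Norms}

Choose positive real numbers $|Q|,|y|,|\alpha|,|\beta|,|\gamma|,|\delta|$, with $|Q|\le1$. The \emph{norm} of a polynomial in these six variables, with coefficients in $\QQ(q)[m]$, is the largest norm of one of its monomials. This is a non-archimedean absolute value, and we extend it to a field containing $a,b,c,d$. By \eqref{abcd} we have $|a+c|\ge\max(1,|ac|)$, and similarly for $b$ and $d$. So we can label the roots in such a way that
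\[
|a|=|a+c|\ge1\ge|c|,\qquad |b|=|b+d|\ge1\ge|d| .
\]
Let $\rho=\theta Q^2$, $\kappa=Qabc/q$ and $\kappa'=Qyabd/q$, so that
\begin{equation}\label{kk}
\kappa\kappa'=yab\,\rho/q^2 .
\end{equation}
We also define
\[
\sigma=\max(1,|y|),\quad \Delta=\max(1,|\rho|),\quad
\nu=\max\big(\sigma\Delta,|a|,|yb|,|\kappa|,|\kappa'|\big),\quad R=\nu/\Delta .
\]
Note that $R\ge\sigma$, and that $|1-\rho q^k|=\Delta$ for all $k$. With \eqref{abcd}, we check that
\begin{equation}\label{mu}
\mu:=|\alpha\beta|\,\nu=\max_\tau\big|\tau\,Q^{\min I_\tau}\big|,
\end{equation}
where $\tau$ runs over the elementary monomials.

\begin{lem}\label{bound}
We have $|\psi_k|\le R^k$ and $|P_\lambda|\le\mu^n$. If $m^iwQ^r$ occurs in $P_\lambda$, then $\deg w\ge n+i$.
\end{lem}

\begin{proof}
We first check that $|yab|\le\Delta R^2$. This is clear if $\Delta=1$. Otherwise \eqref{kk} gives $|yab|\,\Delta\le\nu^2$, which is the same inequality. We also have $|a|,|yb|\le\Delta R$, and $|c|,|yd|,|y|^{1/2}\le\sigma\le R$. Hence
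\begin{equation}\label{Aj}
|A_j|\le\Delta R^j\qquad(j\ge1).
\end{equation}
Let $E_k$ be the $k$th elementary symmetric function of $a,c,yb,yd$. The numerator of $B(v)$ is $\theta+y^{-1}E_3v+E_2v^2+yE_1v^3+y^2v^4$. The same inequalities give $|y\theta|\le\Delta R^2$, and $|E_k|\le\Delta R^k$ for $k\geq1$. Hence
\begin{equation}\label{Bj}
|B_j|\le\Delta R^j\quad(j\ge2),\qquad
QB_1=\kappa+\kappa'+\tfrac Qq(acd+ybcd),
\end{equation}
and in particular $|QB_1|\le\Delta R$. By induction, \eqref{rec} gives $|\psi_k|\le R^k$.

The coefficient of $t^k$ in $t/v$, and in $v/t$, has norm at most $\sigma^k$. In $(t/v)^m$, the power $m^i$ comes with a factor $t^i$. So the coefficient of $m^i$ in $g_k$ has norm at most $\sigma^iR^{k-i}$. Then \eqref{Khat} and \eqref{Phat} show that the coefficient of $m^i$ in $P_\lambda$ has norm at most $(|\alpha\beta|\Delta\sigma)^i\mu^{n-i}\le\mu^n$.

For the last statement, take $|Q|=|y|=1$ and give the four rates the norm $\frac12$. The bound becomes $2^{-n-i}$.
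\end{proof}

\subsection{Two degenerations of the $q$-difference equation}

For power series in $v$, or in the $t_j$, we write $f\equiv_R f'$ if for every $k$ the coefficients of total degree $k$ have norm at most $R^k$ in $f$ and $f'$, and norm less than $R^k$ in $f-f'$. This relation is compatible with products, with inverting a series of constant term $1$, and with the substitution \eqref{tv}.

\begin{lem}\label{approx}
If $|Q|<1$, then $|P_\lambda-\tilde P_\lambda|<\mu^n$.
\end{lem}

\begin{proof}
Suppose that we change the coefficients of $v^j$ in the three series multiplying $\Psi$ in \eqref{Psi}, by terms of norm less than $\Delta R^j$. The induction in the previous proof shows that the solution is unchanged modulo $\equiv_R$. We apply this with $q^iQ$ in place of $Q$, for $0\le i<J$. By \eqref{Aj}, \eqref{Bj} and $|Q|<1$, we can replace the equation for $\Psi(v;q^iQ)$ with
\begin{equation}\label{red}
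A(v)\Psi_i(qv)+\rho q^{2i-1}\Psi_i(\tfrac vq)=\big(1+\rho q^{2i-1}+q^i(\kappa+\kappa')v\big)\Psi_i(v).
\end{equation}
Moreover $\kappa+Y=-Qac(1+d)/q$ and $\kappa'+Y'=-Qybd(1+c)/q$, so that
\begin{equation}\label{kY}
|\kappa+Y|<\nu,\qquad|\kappa'+Y'|<\nu .
\end{equation}

\smallskip\noindent\emph{First case: $R=\sigma$.}
We have $\nu\ge\max(|\kappa|,|\kappa'|)\ge\sigma|\rho|/|Q|$. If $|\rho|\ge1$, this would give $R>\sigma$. So $|\rho|<1$, $\Delta=1$ and $R=\nu$, and we can drop the terms containing $\rho$ in \eqref{red}. The solution is then
\[
\Psi_i(v)=\Psi_0(v)\prod_{h<i}\big(1+(\kappa+\kappa')q^hv\big),\qquad
\Psi_0(v)=\prod_{h\ge0}\frac{A(q^hv)}{1+(\kappa+\kappa')q^hv} .
\]
The entry $(i,j)$ in the numerator of \eqref{gf} becomes $(t_j/v_j)^m\Psi_0(v_j)$ times a monic polynomial of degree $i$ in $1/v_j$. So the quotient in \eqref{gf} becomes
\[
\prod_j\Big(\frac{t_j}{v_j}\Big)^m\Psi_0(v_j)\prod_{j<k}\frac{1/v_j-1/v_k}{1/t_j-1/t_k}
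=\prod_j\Big(\frac{t_j}{v_j}\Big)^m\Psi_0(v_j)\prod_{j<k}\frac1{1-yv_jv_k}.
\]
By \eqref{kk} we have $|\kappa\kappa'|<\nu^2$. With \eqref{kY}, this gives $1+(\kappa+\kappa')v\equiv_\nu(1-Yv)(1-Y'v)$. Thus $|\hat K_\lambda-[s_{\lambda'}]\Omega|<\nu^n$. The product in \eqref{Phat} differs from $1$ by a term of norm less than $1$, and the lemma follows in this case.

\smallskip\noindent\emph{Second case: $R>\sigma$.}
Let $b'=yb$. Now $c$, $yd$ and $\sqrt y$ have norm less than $R$, so we can replace $A(v)$ with $(1+av)(1+b'v)$ in \eqref{red}. This is a limit of big $q$-Jacobi type. We also have $t/v\equiv_R1$. Since $\nu\ge R$, the same remarks and \eqref{kY} give
\begin{equation}\label{OmF}
\Omega\equiv_\nu\prod_jF(t_j),\qquad\text{where}\quad
F(v)=\prod_{h\ge0}\frac{(1+aq^hv)(1+b'q^hv)}{(1+\kappa q^hv)(1+\kappa'q^hv)} .
\end{equation}
Let $\Phi_i=v^{-i}\Psi_i$ and $k_j=\lambda'_j-j+1$. Then $\hat K_\lambda$ differs from $\det([v^{k_j}]\Phi_i)$ by a term of norm less than $R^n$. The product in \eqref{Phat} has norm $\Delta^n$. So it suffices to prove the identity
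\begin{equation}\label{ident}
\det\big([v^{k_j}]\Phi_i\big)\prod_{(i,j)\in\lambda}(1-\rho q^{j-i-2})=[s_{\lambda'}]\prod_jF(t_j).
\end{equation}

We use four operators on Laurent series. Let $\pi_0=1$ and $\pi_k/\pi_{k-1}=1-\rho q^{-k-1}$ for $k\in\mathbb Z$. Let $\mathcal B$ be defined by $\mathcal Bv^k=\pi_kv^k$, and let
\begin{align*}
\mathcal H\Phi&=(1+av)(1+b'v)\Phi(qv)+\tfrac\rho q\,\Phi(\tfrac vq)-(\kappa+\kappa')v\,\Phi(v),\\
\mathcal R\Phi&=(1+av)(1+b'v)\Phi(qv)-(1+\kappa v)(1+\kappa'v)\Phi(v),\\
\mathcal S\Phi&=\Phi(v)-\tfrac\rho q\,\Phi(\tfrac vq).
\end{align*}
Equation \eqref{red} says that $\mathcal H\Phi_i=(q^{-i}+\rho q^{i-1})\Phi_i$. The operator $\mathcal H$ is triangular, with distinct diagonal entries $q^k+\rho q^{-k-1}$. Applying both sides to $v^k$ and using \eqref{kk}, we find
\[
\mathcal B\mathcal H\mathcal B^{-1}=1+\tfrac\rho q+\mathcal S\mathcal R .
\]
Let $u$ be in the span $V_i$ of $1,v^{-1},\dots,v^{-i}$, and let $r(v)=u(qv)-u(v)$. From the relation $(1+\kappa v)(1+\kappa'v)F(v)=(1+av)(1+b'v)F(qv)$, we get
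\[
\mathcal S\mathcal R(Fu)=F\cdot\Big((1+\kappa v)(1+\kappa'v)\,r(v)-\tfrac\rho q\big(1+\tfrac{av}q\big)\big(1+\tfrac{b'v}q\big)\,r(\tfrac vq)\Big).
\]
Since $r$ has no constant term, the only positive power of $v$ that could appear in the second factor is $v^1$. Its coefficient vanishes by \eqref{kk}. So $FV_i$ is stable under $\mathcal B\mathcal H\mathcal B^{-1}$. It therefore contains the unique eigenfunction with leading term $\pi_{-i}v^{-i}$, which is $\mathcal B\Phi_i$. Row operations now give
\[
\det\big([v^{k_j}]\Phi_i\big)\prod_{j=1}^J\frac{\pi_{k_j}}{\pi_{1-j}}=\det\big([v^{k_j}]v^{-i}F\big).
\]
The product on the left is the one in \eqref{ident}, and the right-hand side is $[s_{\lambda'}]\prod_jF(t_j)$.
\end{proof}

\subsection{Decompositions of a monomial}

Given $w$, consider the polytope of families $(n_\tau)$ of nonnegative real numbers such that
\begin{equation}\label{LP}
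\sum_\tau n_\tau=n,\qquad\prod_\tau\tau^{n_\tau}=w .
\end{equation}
Its integer points are the decompositions of $w$. The next proof is the usual argument for edge polytopes of graphs, compare \cite{OH}.

\begin{lem}\label{integral}
All the vertices of the polytope \eqref{LP} are integer points.
\end{lem}

\begin{proof}
We identify the elementary monomials with the edges of a graph on $\{1,\dots,6\}$:
\[
\begin{array}{c|cccccccccc}
\tau&\alpha\beta&y\alpha\beta&y\alpha\delta&\beta\gamma&\gamma\delta&y\gamma\delta&y\alpha&\gamma&\beta&y\delta\\ \hline
\text{edge}&12&13&14&23&24&34&15&25&26&46
\end{array}
\]
Let $d_i$ be the sum of the $n_\tau$ over the edges at $i$. The conditions \eqref{LP} are equivalent to $\sum d_i=2n$ together with
\begin{gather*}
d_1=\deg_\alpha w,\qquad d_2=n-\deg_yw,\qquad d_4=\deg_\delta w,\\
d_5=n-\deg_\beta w-\deg_\delta w,\qquad d_6=n-\deg_\alpha w-\deg_\gamma w .
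\end{gather*}
So they prescribe integer values for all the $d_i$.

At a vertex of the polytope, the edges with $n_\tau>0$ have independent incidence vectors. Hence each component of the subgraph they form is a tree or contains a single cycle, which is odd. By removing leaves, we see that $n_\tau$ is an integer outside the cycles. On a cycle, the $n_\tau$ are all in $\mathbb Z$ or all in $\frac12+\mathbb Z$.

The only triangle through $5$ is $125$, and the only triangle through $6$ is $246$. So the graph does not have two disjoint odd cycles, and there is at most one cycle to consider. Since $\sum n_\tau$ is an integer, the values on this cycle are integers.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lowest}]
Suppose that $w$ has no decomposition. By Lemma~\ref{integral}, the polytope \eqref{LP} is empty. By \eqref{mu} and Farkas' lemma, there is a norm with $|Q|=1$ and $|w|>\mu^n$. Then no monomial $wQ^r$ occurs in $P_\lambda$, by Lemma~\ref{bound}.

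Otherwise, Lemma~\ref{integral} shows that $L(w)$ is the minimum of $\sum n_\tau\min I_\tau$ on the polytope. By linear programming duality, there is a norm with $|Q|<1$ and $|wQ^{L(w)}|=\mu^n$. Lemma~\ref{bound} excludes $wQ^r$ for $r<L(w)$. Lemma~\ref{approx} shows that $wQ^{L(w)}$ does not occur in $P_\lambda-\tilde P_\lambda$.
\end{proof}

\section{Coefficients of extreme degree}\label{edge}

\subsection{The product in terms of elementary monomials}

We attach a variable to each elementary monomial:
\[
\begin{array}{lllll}
\eps=\dfrac{\alpha\beta}{1-q},& u_1=\beta,& u_2=\dfrac{\beta\gamma}{1-q},& u_3=\dfrac Qq\gamma,& u_4=\dfrac Qq\,\dfrac{\gamma\delta}{1-q},\\[4mm]
\eps'=\dfrac{y\alpha\beta}{1-q},& u'_1=y\alpha,& u'_2=\dfrac{y\alpha\delta}{1-q},& u'_3=\dfrac Qq y\delta,& u'_4=\dfrac Qq\,\dfrac{y\gamma\delta}{1-q}.
\end{array}
\]
Multiply the $t_j$ and the $v_j$ by $\alpha\beta/(1-q)$ in \eqref{Omega}. The relation \eqref{tv} becomes $t=v/((1-\eps v)(1-\eps'v))$. By \eqref{abcd}, we obtain $\tilde P_\lambda=[s_{\lambda'}]\tilde\Omega$ with
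\begin{equation}\label{Omt}
\tilde\Omega=\prod_j\bigg(\frac{(t_j/v_j)^m}{(\eps\eps'v_j^2;q)_\infty}\prod_{h\ge0}H(q^hv_j)H'(q^hv_j)\bigg)\prod_{j<k}\frac1{1-\eps\eps'v_jv_k},
\end{equation}
where
\begin{equation}\label{H}
H(v)=(1-\eps v)\cdot\Big(1+u_2v+\frac{u_1v}{1-\eps v}\Big)\cdot\frac1{1-(u_3+u_4)v},
\end{equation}
and $H'$ is defined in the same way with the primed variables. We now treat the ten variables as independent. Then $\tilde P_\lambda$ is a homogeneous polynomial of degree $n$ in them.

Let $\Omega_0$ be the value of $\tilde\Omega$ at $\eps=\eps'=0$. It is a product of series $\prod_j(1+ut_j)$ and $\prod_j(1-ut_j)^{-1}$, where $u$ has nonnegative coefficients. So it is a nonnegative combination of products of elementary symmetric functions $e_r$ and complete symmetric functions $h_r$. In particular it is Schur positive.

Fix a monomial $X$ of degree $n$ in the ten variables. Let $k$ be its degree in $\eps,\eps'$. Let $n_2\ge k$ be its degree in the six variables that contain a factor $1/(1-q)$, and let $\ell=n+n_2$. We have $\log(t/v)=(\eps+\eps')t+\cdots$, where the other terms have higher degree in $\eps,\eps'$. So we can write
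\begin{equation}\label{Ci}
(1-q)^{-n_2}\,[X]\tilde P_\lambda=\sum_{i=0}^km^i\,C_i(q),
\end{equation}
and the leading coefficient is
\begin{equation}\label{Ck}
C_k=(1-q)^{-n_2}\,[X][s_{\lambda'}]\ \frac{(\eps+\eps')^k\,e_1^k}{k!}\ \Omega_0 .
\end{equation}
It is a power series in $q$ with nonnegative coefficients.

\subsection{Domination by the leading term}

The $C_i$ with $i<k$ may have negative coefficients. We first show that they do not start before $C_k$.

\begin{lem}\label{order}
For each $i$, the order of $C_i$ at $q=0$ is at least the order of $C_k$.
\end{lem}

\begin{proof}
For a partition $\omega$, let $\mathcal I_\omega$ be the set of symmetric power series in the $t_j$ that only involve Schur functions of shapes containing $\omega$. It is an ideal. By Pieri's rule and the Schur positivity of products, we have the following property:
\begin{itemize}
\item[$(*)$] if $s_{\lambda'}$ occurs in an element of $\mathcal I_{\omega^1}\cdots\mathcal I_{\omega^p}$, then it occurs in $e_1^{k'}s_{\omega^1}\cdots s_{\omega^p}$, where $k'=n-\sum_i|\omega^i|$.
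\end{itemize}

Fix $h$ and consider $\prod_jH(q^hv_j)$. In the contribution of the second factor of \eqref{H}, take a term of degree $r$ in $u_1,u_2$. Its coefficient is $q^{hr}$ times a series that vanishes when fewer than $r$ of the $t_j$ are nonzero. So this series is in $\mathcal I_{(1^r)}$. At $\eps=\eps'=0$ it is a positive multiple of $e_r$.

In the contribution of the third factor, the coefficient of a term of degree $r$ in $u_3,u_4$ is a positive multiple of $q^{hr}h_r(v_1,\dots,v_J)$. This series is in $\mathcal I_{(r)}$. Indeed, each monomial of the alternant $\det(v_j^{r+J-1},v_j^{J-2},\dots,1)$ has degree at least $r+J-1$ in one of the $t_j$. Moreover $\prod_{j<j'}(v_j-v_{j'})/(t_j-t_{j'})$ is an invertible symmetric series. At $\eps=\eps'=0$ the series is $h_r(t_1,\dots,t_J)$.

The same holds for $H'$. No negative power of $q$ occurs in any of these series, or in the other factors of \eqref{Omt}.

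We compute $[X]\tilde\Omega$ by choosing one such term in each second and third factor. The degrees $r$ sum to $n-k$. Let $S$ be the sum of the numbers $hr$. The contribution of this choice to $[X]\tilde P_\lambda$ has order at least $S$. If it is nonzero, then by $(*)$ the function $s_{\lambda'}$ occurs in $e_1^k$ times the corresponding product of $e_r$'s and $h_r$'s. So the same choice contributes a positive multiple of $q^S$ to the coefficient in \eqref{Ck}. There is no cancellation in \eqref{Ck}, hence $C_k$ has order at most $S$.
\end{proof}

We will use an elementary fact, which follows from partial fractions. Suppose that a rational function of $q$ has its nonzero poles at roots of unity, with order at most $p\ge1$. Then its Laurent coefficient of $q^s$ at $q=0$ is $O((1+|s|)^{p-1})$.

\begin{lem}\label{dom}
There is $\eta>0$ such that the coefficient of $q^s$ in \eqref{Ci} is nonnegative whenever $1+s\le\eta m$.
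\end{lem}

\begin{proof}
If $k=0$, there is only the term $C_k$. Suppose that $k\ge1$, so that $n_2\ge1$.

Each coefficient of $\log\tilde\Omega$ is a $\QQ$-linear combination of $1$, $m$ and the fractions $1/(1-q^r)$. So $[X]\tilde P_\lambda$ is a linear combination of products of at most $n$ such factors. Hence $C_i$ has its poles at roots of unity, with order at most $\ell-i$ at $q=1$ and at most $n-i$ elsewhere. In particular
\[
[q^s]C_i=O\big((1+s)^{\ell-i-1}\big).
\]
The part of degree $1$ in $\log\Omega_0$ is $e_1\sum_{j=1}^4(u_j+u'_j)/(1-q)$. Since $[s_{\lambda'}]e_1^n=f^\lambda>0$, the pole of $C_k$ at $q=1$ has order exactly $\ell-k$. This exceeds the order of its other poles. So $[q^s]C_k$ is asymptotic to a positive multiple of $s^{\ell-k-1}$.

Let $s_0$ be the order of $C_k$ at $q=0$. Because of the factor $(1-q)^{-n_2}$ in \eqref{Ck}, we have $[q^s]C_k>0$ for all $s\ge s_0$. So there are constants $C,C'>0$ such that, for $s\ge s_0$, the coefficient of $q^s$ in \eqref{Ci} is at least
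\[
m^k(1+s)^{\ell-k-1}\Big(C-C'\sum_{j=1}^k\big(\tfrac{1+s}m\big)^j\Big).
\]
This is positive if $(1+s)/m$ is small enough. For $s<s_0$ the coefficient is zero, by Lemma~\ref{order}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{coef}]
Let $L=L(w)$. By Proposition~\ref{lowest}, the coefficient of $w$ in $P_\lambda$ has the form $\sum_{r\ge L}Q^r\,\Gamma_r(m,q)$. Moreover $q^L\Gamma_L$ is a finite sum of expressions \eqref{Ci}, one for each decomposition of $w$ whose interval starts at $L$.

Set $Q=q^m$ and expand at $q=0$. The terms with $r>L$ have order at least $(L+1)m-O(1)$. So Lemma~\ref{dom} gives $[wq^s]P_{\lambda,m}\ge0$ for $s\le(L+\eta)m$, if $\eta$ is small and $m$ is large. We can take the same $\eta$ for all $w$.

Let $w^*=y^nw(1/y,\gamma,\delta,\alpha,\beta)$. By Lemma~\ref{sym}, we have $[wq^s]P_{\lambda,m}=[w^*q^{s^*}]P_{\lambda,m}$ with $s+s^*=2nm+O(1)$. The same map with $n=1$ permutes the elementary monomials and replaces $I_\tau$ with $2-I_\tau$. Hence $L(w^*)=2n-U(w)$. After decreasing $\eta$, this gives the result for $s\ge(U(w)-\eta)m$.
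\end{proof}

\section{Coefficients of intermediate degree}\label{bulk}

\subsection{Comparison with a power of the one-box moment}

\begin{prop}\label{compare}
Let $n\ge2$. For each $w$, uniformly for $0\le s\le2nm$, we have
\[
[wq^s]\Big(P_{\lambda,m}-\frac{f^\lambda}{n!}\big(P_{(1),m}\big)^n\Big)=O\big(m^{\deg w-2}\big).
\]
\end{prop}

\begin{proof}
Let $\Gamma(q)$ be the coefficient of $m^iwQ^r$ in $P_\lambda-\frac{f^\lambda}{n!}P_{(1)}^n$, and suppose that it is nonzero. By Lemma~\ref{bound}, we have $\deg w-i\ge n\ge2$. We claim that each nonzero pole of $\Gamma$ has order at most $\deg w-i-1$.

Consider first a root of unity other than $1$. By \eqref{rec}, the pole of $\psi_k$ at this point has order at most $k/2$. So the pole of $\Gamma$ has order at most $n/2\le n-1\le\deg w-i-1$.

For the pole at $q=1$, we substitute $m=\bar m/(1-q)$, $\alpha=(1-q)\bar\alpha$, and similarly for $\beta,\gamma,\delta$. The right-hand sides in \eqref{abcd} become independent of $q$. By induction on $k$ in \eqref{rec}, $(1-q)^k\psi_k$ is regular at $q=1$. Its value $\bar\psi_k$ at this point satisfies
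\[
k(1-\theta Q^2)\,\bar\psi_k=(1-Q)(A_1-QB_1)\big|_{q=1}\ \bar\psi_{k-1},
\]
so that $\bar\psi_k=\bar\psi_1^k/k!$. The coefficient of $t^k$ in $(t/v)^m$ is a polynomial in $m$ with leading term $((1+y)m)^k/k!$. Therefore, for each fixed $j$,
\[
\lim_{q\to1}\,(1-q)^k\,g_k(m+j,q^jQ)=\frac{\bar g^k}{k!},\qquad\text{where}\quad\bar g=(1+y)\bar m+\bar\psi_1 .
\]
We have $\det\big(1/(\lambda'_j-j+i)!\big)=f^\lambda/n!$. So by \eqref{Khat} and \eqref{Phat}, $P_\lambda$ and $\frac{f^\lambda}{n!}P_{(1)}^n$ are both regular at $q=1$ in the new variables, and they have the same value there. This means that $(1-q)^{\deg w-i}\,\Gamma(q)$ vanishes at $q=1$, and the claim is proved.

It follows that the contribution of this term to the coefficient of $wq^s$ is
\[
m^i\,[q^{s-rm}]\,\Gamma=O\big(m^i\cdot m^{\deg w-i-2}\big).
\]
By Lemma~\ref{formal}, there are finitely many such terms.
\end{proof}

\subsection{End of the proofs}

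\begin{proof}[Proof of the third part of Theorem~\ref{coef}]
By Proposition~\ref{compare}, it suffices to show that $[wq^s](P_{(1),m})^n$ is at least a positive constant times $m^{\deg w-1}$, in the given range of $s$.

Suppose that $j/m$ stays in a compact subset of the interior of $I_\tau$. From \eqref{table}, $[q^j]\Pi_\tau$ is at least a positive constant times $m^{\deg\tau-1}$. Now take a decomposition $w=\tau_1\cdots\tau_n$, and suppose that $s/m$ stays in a compact subset of the interior of its interval. The number of ways to write $s=j_1+\dots+j_n$, with each $j_i/m$ in a suitable compact subset of the interior of $I_{\tau_i}$, has order $m^{n-1}$. All the $\Pi_\tau$ have nonnegative coefficients, so this gives the required bound.

It remains to check that the interiors of the intervals of the decompositions cover $(L(w),U(w))$. Each of them is contained in $[0,2n]$ and has length at least $n$. So two of them overlap, unless they are $[0,n]$ and $[n,2n]$. The first of these forces $w$ to contain neither $\gamma$ nor $\delta$, and the second forces it to contain neither $\alpha$ nor $\beta$. They cannot both occur for the same $w$. We conclude by compactness.
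\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The coefficients are integers by Lemma~\ref{poly}. They are nonnegative for large $m$ by Theorem~\ref{coef}, where we use in the third part the value of $\eta$ given by the second.

For large $m$, the third part also shows that the coefficient of $(y\alpha)^n$ in $P_{\lambda,m}$ is nonzero. When $n=1$, this follows from \eqref{table}. So $P_{\lambda,m}$ does not vanish at $\beta=\gamma=\delta=0$, whereas each factor $\alpha\beta-q^k\gamma\delta$ does. These factors are irreducible, so none of them divides $P_{\lambda,m}$.
\end{proof}

\section{Concluding remarks}

For each shape, what remains of Rains' conjecture is a finite number of values of $m$. We have not tried to estimate $m_0(\lambda)$. A bound polynomial in $|\lambda|$ would be the natural next step. The full conjecture needs another idea, since both Lemma~\ref{dom} and Proposition~\ref{compare} use a factor $m$ to absorb negative terms.

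The proof does not give a combinatorial interpretation, but it shows what one would have to look like when $m$ is large. In the intermediate range, the coefficients count, to first order and up to the factor $1/n!$, standard tableaux of shape $\lambda$ in which each box carries a term of $P_{(1),m}$. At the two ends they are governed by \eqref{Omt}, where $\Omega_0$ is a generating function of supersymmetric Schur functions. It would be interesting to find a family of tableaux that has both behaviours, and that reduces to rhombic staircase tableaux when $\lambda$ is a single row.

\end{document}
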